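\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\io}{\int_\Omega}
\newcommand{\e}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[The threshold for the fractional KPZ equation with Hardy potential]
{A short proof of the existence threshold for the fractional KPZ equation with Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Abdellaoui, Peral, Primo and Soria on the positive solutions to
$$
(-\Delta)^s u=\lambda \frac{u}{|x|^{2s}}+|\nabla u|^{p}+\mu f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\ren\setminus\Omega,
$$
where $\Omega\ni0$ is a bounded $C^{1,1}$ domain, $\frac12<s<1$, and $\lambda>0$ is smaller than the Hardy constant. Their theorem identifies the exponent $p_+(\lambda,s)$ that separates existence from non existence. We derive both halves from one formula for the Green potential of a power of $|x|$.
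\begin{itemize}
\item Testing with powers of $|x|$ excludes solutions for all $p>p_+(\lambda,s)$ at once. A few more lines settle the case $p=p_+(\lambda,s)$, which the original theorem does not cover.
\item For $1<p<p_+(\lambda,s)$ and small $\mu$, the contraction principle gives a solution.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the problem
\begin{equation}\label{P}
\left\{
\begin{array}{rcll}
(-\Delta)^s u&=&\lambda \dfrac{u}{|x|^{2s}}+|\nabla u|^{p}+\mu f&\text{ in }\Omega,\\
u&>&0&\text{ in }\Omega,\\
u&=&0&\text{ in }\ren\setminus\Omega.
\end{array}\right.
\end{equation}
Throughout, $s\in(\frac12,1)$, $N>2s$, $p>1$, $\mu>0$, $0\le f\in L^1(\Omega)$, and $\Omega\subset\ren$ is a bounded $C^{1,1}$ domain with $0\in\Omega$. The operator $(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$. We assume that
$$
0<\lambda<\Lambda_{N,s}:=2^{2s}\frac{\Gamma^2(\frac{N+2s}{4})}{\Gamma^2(\frac{N-2s}{4})},
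$$
the upper bound being the best constant in the fractional Hardy inequality \cite{He}.

When $\lambda=0$, \eqref{P} is a stationary Kardar--Parisi--Zhang equation with fractional diffusion, studied in \cite{AP18,CV}. When $\lambda>0$, the potential makes positive solutions singular at the origin, and this restricts $p$. The restriction is expressed through the function
\begin{equation}\label{Lam}
\Lambda(m)=2^{2s}\,\frac{\Gamma(\frac{N-m}{2})\,\Gamma(\frac{m+2s}{2})}{\Gamma(\frac m2)\,\Gamma(\frac{N-2s-m}{2})},\qquad 0<m<N-2s .
\end{equation}
The equation $\Lambda(m)=\lambda$ has two roots $\gamma<\bar\gamma$ (called $\mu(\lambda)$ and $\bar\mu(\lambda)$ in \cite{APPS}), and the critical exponent is
$$
p_+(\lambda,s)=\frac{\gamma+2s}{\gamma+1}\in(1,2s).
$$

For $s=1$ the threshold was found by Abdellaoui and Peral \cite{AP07}, who proved non existence for $p\ge p_+$. For the nonlinearity $u^p$ the corresponding results are in \cite{BDT} and, in the fractional setting, in \cite{F}. For \eqref{P}, Abdellaoui, Peral, Primo and Soria \cite[Theorem 1.2]{APPS} obtained non existence for $p>p_+(\lambda,s)$, and existence for $p<p_+(\lambda,s)$, suitable $f$ and small $\mu$. The purpose of this note is a simpler proof of their theorem, in the following form. Solutions are understood as in \cite{APPS}, see Definition \ref{sol}.

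\begin{Theorem}\label{main}
Let $s\in(\frac12,1)$ and $0<\lambda<\Lambda_{N,s}$.
\begin{enumerate}
\item[(i)] If $p\ge p_+(\lambda,s)$, then \eqref{P} has no solution, whatever $\mu$ and $f$ are.
\item[(ii)] If $1<p<p_+(\lambda,s)$, take any $\theta$ such that
\begin{equation}\label{theta}
\gamma<\theta<\bar\gamma,\qquad p(\theta+1)\le\theta+2s .
\end{equation}
If $0\le f\le C|x|^{-\theta-2s}$ and $f\not\equiv0$, then \eqref{P} has a solution for all small $\mu>0$.
\end{enumerate}
\end{Theorem}

Since $p<p_+(\lambda,s)$ means $p(\gamma+1)<\gamma+2s$, every $\theta>\gamma$ close enough to $\gamma$ satisfies \eqref{theta}. In particular (ii) covers bounded data and data $f\le C|x|^{-2s}$, as in \cite[Theorem 4.5 and Corollary 4.6]{APPS}. The case $p=p_+(\lambda,s)$ is not treated in \cite{APPS}, and we do not know of an earlier proof.

In \cite{APPS}, non existence starts from the pointwise bound $u\ge C|x|^{-\gamma}$ of \cite{AMPP}. Four ranges of $p$ are then treated separately, the last one by solving an auxiliary weighted $p$-Laplace problem. Existence is split into two ranges, and combines approximating problems, the comparison principle of \cite{AP18}, integral gradient estimates and a compactness theorem. None of these tools is needed below. The results that we quote are M. Riesz's composition formula and the standard properties of the Green function of $(-\Delta)^s$, which involve neither the potential nor the nonlinearity and which \cite{APPS} also takes from the literature.

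Several ideas come from earlier work. The barrier $|x|^{-\theta}$ and the use of Green potentials of singular powers as test functions appear in \cite{APPS}. Combining a test function with Young's inequality is the classical method described in \cite{MP}, and using the difference of two radial solutions as a subsolution is a familiar Phragm\'en--Lindel\"of device. Solving a Riccati type equation by iteration under a pointwise bound on a potential goes back at least to \cite{HMV}; see \cite{BO} for $(-\Delta)^s$ in $\ren$ with $\lambda=0$. Lemma \ref{kernel} adapts a computation in \cite[Section 3]{BJ}.

The plan is the following. Section \ref{S2} contains the notion of solution and the basic formula. Section \ref{S3} proves (i) by means of two facts about the right hand side $g$ of \eqref{P}.
\begin{itemize}
\item If $p>p_+(\lambda,s)$, the gradient term forces $\io g|x|^{-\bar\gamma}dx<\infty$.
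\item The Hardy term forces this integral to diverge.
\end{itemize}
Section \ref{S4} proves (ii) by a contraction in an $L^\infty$ space with an explicit weight.

\section{Preliminary results}\label{S2}

We write $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and $p'=\frac{p}{p-1}$. Let $I(x)=c_{N,s}|x|^{2s-N}$ be the fundamental solution of $(-\Delta)^s$. Riesz's composition formula \cite[Chapter I, \S1]{L} reads
\begin{equation}\label{riesz}
\int_{\ren}I(x-y)\,|y|^{-m-2s}\,dy=\frac{|x|^{-m}}{\Lambda(m)},\qquad 0<m<N-2s .
\end{equation}
Taking $|x|=1$ shows that $1/\Lambda$ is strictly convex. By \eqref{Lam}, $\Lambda(m)=\Lambda(N-2s-m)$, $\Lambda(\frac{N-2s}2)=\Lambda_{N,s}$ and $\Lambda(0^+)=0$. Hence $\Lambda(m)=\lambda$ has exactly two roots $\gamma<\bar\gamma$, and
$$
\gamma+\bar\gamma=N-2s,\qquad \Lambda>\lambda\ \text{ in }(\gamma,\bar\gamma).
$$

Let $G$ be the Green function of $(-\Delta)^s$ in $\Omega$. Its properties listed next are collected in \cite[Section 2]{BJ}. Estimate \eqref{G2} is due to Kulczycki \cite{K} and to Chen and Song \cite{CS}, and \eqref{G3} to Bogdan, Kulczycki and Nowak \cite{BKN}. These two estimates are used only in Section \ref{S4}.

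\begin{Theorem}
The function $G$ is symmetric, positive in $\Omega\times\Omega$ and zero elsewhere. For each $x\in\Omega$ there is a probability measure $\omega_x$ on $\ren\setminus\Omega$, the harmonic measure, such that
\begin{equation}\label{G1}
G(x,y)+\int I(z-y)\,d\omega_x(z)=I(x-y),\qquad y\in\ren .
\end{equation}
Moreover $G(\cdot,y)$ is smooth in $\Omega\setminus\{y\}$ and, for $x\ne y$ in $\Omega$,
\begin{align}
G(x,y)&\le C\,\frac{\delta(x)^s\,\delta(y)^s\,|x-y|^{2s-N}}{\max\{\delta(x),\delta(y),|x-y|\}^{2s}},\label{G2}\\
|\nabla_xG(x,y)|&\le H(x,y):=\frac{N\,G(x,y)}{\min\{\delta(x),|x-y|\}}.\label{G3}
\end{align}
\end{Theorem}

Set $G[g](x)=\io G(x,y)g(y)\,dy$, and define $H[g]$ in the same way. The following is the notion of solution of \cite[Definition 2.4]{APPS}.

\begin{Definition}\label{sol}
A function $u\in W^{1,p}_0(\Omega)$, positive a.e.\ in $\Omega$ and extended by zero, is a \emph{solution} to \eqref{P} if
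\begin{equation}\label{g}
g:=\lambda\frac{u}{|x|^{2s}}+|\nabla u|^p+\mu f\in L^1(\Omega)
\end{equation}
and $\io u\psi\,dx=\io g\phi\,dx$ for all $\psi\in C_0^\infty(\Omega)$, where $\phi=G[\psi]$ is the solution of $(-\Delta)^s\phi=\psi$ in $\Omega$, $\phi=0$ outside $\Omega$. By Fubini's theorem, the last condition says exactly that $u=G[g]$ a.e.
\end{Definition}

Both parts of Theorem \ref{main} rest on the next formula.

\begin{Lemma}\label{power}
For $0<m<N-2s$ and $x\in\Omega\setminus\{0\}$,
$$
\Lambda(m)\,G\big[|\cdot|^{-m-2s}\big](x)=|x|^{-m}-\int|z|^{-m}\,d\omega_x(z).
$$
\end{Lemma}

\begin{proof}
Multiply \eqref{G1} by $|y|^{-m-2s}$, integrate over $\ren$, and apply Tonelli's theorem and \eqref{riesz}.
\end{proof}

\section{Non existence result}\label{S3}

The exponent conjugate to $p_+(\lambda,s)$ is $\frac{\gamma+2s}{2s-1}=\frac{N-\bar\gamma}{2s-1}$. Therefore
\begin{equation}\label{crit}
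p\ge p_+(\lambda,s)\iff \bar\gamma+(2s-1)p'\le N,
\end{equation}
and equality on one side corresponds to equality on the other.

\begin{Theorem}\label{non}
If $p\ge p_+(\lambda,s)$, then \eqref{P} has no solution.
\end{Theorem}

\begin{proof}
Suppose that $u=G[g]$ is a solution, with $g$ as in \eqref{g}. Note that $g>0$ a.e. Fix a ball $B_R=B_R(0)\subset\subset\Omega$ and consider the possibly infinite integrals
$$
X(m)=\io\frac{g}{|x|^{m}}\,dx,\qquad U(m)=\io\frac{u}{|x|^{m+2s}}\,dx\le\frac{X(m)}{\lambda}.
$$

\medskip
{\bf Step 1: if $0<m\le\bar\gamma$ and $m+(2s-1)p'<N$, then $X(m)<\infty$.}

Let $0<k\le\bar\gamma$. Integrate the identity of Lemma \ref{power}, with exponent $k$, against $g$. Since $G$ is symmetric and $|z|\ge R$ outside $\Omega$, we get
\begin{equation}\label{test}
X(k)\le R^{-k}\|g\|_{L^1(\Omega)}+\Lambda(k)\,U(k).
\end{equation}
On almost every ray from the origin, $u(re)\le\int_r^\infty|\nabla u(te)|\,dt$. Multiplying by $r^{N-1-k-2s}$, integrating over $r>0$ and $|e|=1$, and using $N-2s-k\ge\gamma$, we get
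\begin{equation}\label{ray}
U(k)\le\frac1\gamma\io|\nabla u|\,|x|^{1-2s-k}\,dx .
\end{equation}
Take $\e=m/n$, with the integer $n$ so large that $m+(2s-1)p'+\frac{\e}{p-1}<N$. By Young's inequality,
$$
|\nabla u|\,|x|^{1-2s-k}\le|\nabla u|^p\,|x|^{-(k-\e)}+|x|^{-k-(2s-1)p'-\frac{\e}{p-1}},
$$
and the last term is integrable in $\Omega$ for $k\le m$. As $|\nabla u|^p\le g$, \eqref{test} and \eqref{ray} give
$$
X(k)\le C\big(1+X(k-\e)\big),\qquad k=\e,2\e,\dots,n\e .
$$
Since $X(0)<\infty$, it follows that $X(m)<\infty$.

\medskip
{\bf Step 2: the obstruction due to the Hardy term.}

Let $\frac{N-2s}2<m\le\bar\gamma$ be such that $X(m)<\infty$, and define
$$
w_m(x)=\Big(\frac{R}{|x|}\Big)^{m}-\Big(\frac{R}{|x|}\Big)^{N-2s-m},\qquad
\Phi_m=\Lambda(m)\,G\big[|\cdot|^{-2s}w_m^+\big].
$$
Then $w_m>0$ in $B_R$, $w_m\le0$ outside $B_R$, and $\Phi_m>0$ in $\Omega$. The function $\Lambda$ takes the same value at the two exponents in $w_m$, so Lemma \ref{power} yields
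$$
\Phi_m(x)\ge\Lambda(m)\,G\big[|\cdot|^{-2s}w_m\big](x)=w_m(x)-\int w_m\,d\omega_x\ge w_m(x).
$$
Thus $\Phi_m\ge w_m^+$ in $\Omega$. By the symmetry of $G$ and by \eqref{g},
$$
\io g\,\Phi_m\,dx=\Lambda(m)\io\frac{u\,w_m^+}{|x|^{2s}}\,dx,\qquad
\io g\,w_m^+\,dx\ge\lambda\io\frac{u\,w_m^+}{|x|^{2s}}\,dx .
$$
These integrals are finite, because $w_m^+\le R^m|x|^{-m}$. Subtracting, we obtain
\begin{equation}\label{obs}
0<\int_{\Omega\setminus B_R}g\,\Phi_m\,dx\le\io g\,(\Phi_m-w_m^+)\,dx\le R^m\big(\Lambda(m)-\lambda\big)U(m).
\end{equation}

\medskip
{\bf Conclusion for $p>p_+(\lambda,s)$.}

By \eqref{crit} and Step 1, $X(\bar\gamma)<\infty$. Since $\Lambda(\bar\gamma)=\lambda$, inequality \eqref{obs} with $m=\bar\gamma$ reads $0<0$, a contradiction.

\medskip
{\bf Conclusion for $p=p_+(\lambda,s)$.}

Let $m=\bar\gamma-t$ with $t>0$ small. The constants below do not depend on $t$. Now $m+(2s-1)p'=N-t$, so $X(m)$ and $U(m)$ are finite by Step 1. Put $D=(\Lambda(m)-\lambda)U(m)$. Subtracting $\lambda U(m)$ from both sides of \eqref{test}, with $k=m$, we find
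$$
\io|\nabla u|^p|x|^{-m}dx\le C+D .
$$
Since $\Lambda$ is smooth, $0<\Lambda(m)-\lambda\le Ct$. Hence, by \eqref{ray} and H\"older's inequality,
$$
D\le Ct\,\Big(\io|\nabla u|^p|x|^{-m}dx\Big)^{\frac1p}\Big(\io|x|^{t-N}dx\Big)^{\frac1{p'}}\le C\,t^{\frac1p}\,(1+D).
$$
So $D\to0$ as $t\to0$. Then \eqref{obs} and Fatou's lemma give $\int_{\Omega\setminus B_R}g\,\Phi_{\bar\gamma}\,dx=0$, which is impossible because the integrand is positive.
\end{proof}

\section{Existence result}\label{S4}

We take as unknown the right hand side $g$ of the equation. The kernel $H$ of \eqref{G3} controls both the gradient and the boundary behavior of $u=G[g]$.

\begin{Lemma}\label{kernel}
For $1-s\le b\le s$,
\begin{equation}\label{H}
H(x,y)\le C\,\delta(x)^{s-1}\,\delta(y)^{b}\,|x-y|^{s-b-N}.
\end{equation}
If $g\in L^1(\Omega)$, then $u=G[g]$ belongs to $W^{1,1}_{loc}(\Omega)$ and
\begin{equation}\label{grad}
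|\nabla u|\le H[|g|],\qquad |u|\le\delta\,H[|g|].
\end{equation}
If also $H[|g|]\in L^q(\Omega)$ with $1\le q<\infty$, then $u\in W^{1,q}_0(\Omega)$.
\end{Lemma}

\begin{proof}
Let $d=\max\{\delta(x),\delta(y),|x-y|\}$. As $\min\{\delta(x),|x-y|\}\ge\delta(x)|x-y|/d$, \eqref{G2} gives
$$
H(x,y)\le C\,\delta(x)^{s-1}\delta(y)^s\,|x-y|^{2s-1-N}\,d^{1-2s}.
$$
Now \eqref{H} follows from $d^{2s-1}\ge\delta(y)^{s-b}|x-y|^{s+b-1}$.

For $x$ in a compact subset of $\Omega$, \eqref{H} with $b=1-s$ bounds $G$ and $|\nabla_xG|$ by the integrable kernel $C|x-y|^{2s-1-N}$. As $N\ge2$, it follows that $G(\cdot,y)\in W^{1,1}_{loc}(\Omega)$, uniformly in $y$. Fubini's theorem then gives $\nabla u=\io\nabla_xG(\cdot,y)g(y)\,dy$ in the weak sense, and \eqref{grad} follows from \eqref{G3}.

Finally, if $|\nabla u|$ and $u/\delta$ are in $L^q(\Omega)$, the compactly supported functions $u\min\{1,(n\delta-1)^+\}$ converge to $u$ in $W^{1,q}(\Omega)$.
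\end{proof}

\subsection{An explicit weight}

Let $1<p<p_+(\lambda,s)$ and let $\theta$ satisfy \eqref{theta}. Define
$$
h(x)=|x|^{-\theta-2s}+\e\,\delta(x)^{-b},\qquad b=(1-s)p .
$$
The second term makes room for the growth of $|\nabla u|^p$ at $\partial\Omega$. Since $1<p<2s$ and $s>\frac12$, we have $1-s<b<s$. Also $\theta+2s<N$, so that $h\in L^1(\Omega)$.

\begin{Lemma}\label{weight}
There are $\e>0$, $\kappa\in(0,1)$ and $K>0$ such that
$$
\lambda\,|x|^{-2s}\,G[h]\le\kappa\,h,\qquad H[h]^p\le K\,h\qquad\text{in }\Omega\setminus\{0\}.
$$
\end{Lemma}

\begin{proof}
As $b<s$, \eqref{H} gives $H[\delta^{-b}]\le C\delta^{s-1}$, and then $G[\delta^{-b}]\le C$ by \eqref{grad}. Together with Lemma \ref{power}, this shows that
$$
\lambda|x|^{-2s}G[h]\le\Big(\frac{\lambda}{\Lambda(\theta)}+C\e\Big)|x|^{-\theta-2s}.
$$
Since $\Lambda(\theta)>\lambda$, the first inequality holds for a small $\e$, which we now fix.

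Next, by \eqref{H} with $1-s$ in place of $b$, and by scaling,
$$
H\big[|\cdot|^{-\theta-2s}\big](x)\le C\delta(x)^{s-1}\int_{\ren}\frac{|y|^{-\theta-2s}}{|x-y|^{N-2s+1}}\,dy=C'\,\delta(x)^{s-1}|x|^{-\theta-1}.
$$
The integral converges because $0<2s-1<\theta+2s<N$. Therefore
\begin{equation}\label{Hh}
H[h]\le C\,\delta^{s-1}|x|^{-\theta-1},
\end{equation}
and \eqref{theta} gives $H[h]^p\le C\delta^{-b}|x|^{-\theta-2s}$. This is at most $Kh$, since at each point either $|x|\ge\delta(0)/2$ or $\delta(x)\ge\delta(0)/2$.
\end{proof}

The next result completes the proof of Theorem \ref{main}.

\begin{Theorem}\label{ex}
Let $1<p<p_+(\lambda,s)$, let $\theta$ satisfy \eqref{theta}, and let $0\le f\le C|x|^{-\theta-2s}$, $f\not\equiv0$. Then there is $\mu^*>0$ such that \eqref{P} has a solution for $0<\mu\le\mu^*$.
\end{Theorem}

\begin{proof}
Put $\|g\|=\|g/h\|_{L^\infty(\Omega)}$. On the complete metric space $E=\{g\ge0:\|g\|\le\rho\}$, which is contained in $L^1(\Omega)$, consider
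$$
T(g)=\lambda\,|x|^{-2s}\,G[g]+\big|\nabla G[g]\big|^p+\mu f .
$$
By \eqref{grad}, $|\nabla G[g]|\le\|g\|\,H[h]$ for any $g$ of finite norm. Lemma \ref{weight} and the inequality $\big||\xi|^p-|\eta|^p\big|\le p(|\xi|+|\eta|)^{p-1}|\xi-\eta|$ then give, for $g,g_1,g_2\in E$,
\begin{equation}\label{T}
\begin{aligned}
\|T(g)\|&\le\kappa\rho+K\rho^p+\mu\|f\|,\\
\|T(g_1)-T(g_2)\|&\le\big(\kappa+pK(2\rho)^{p-1}\big)\,\|g_1-g_2\| .
\end{aligned}
\end{equation}
Choose $\rho$ and $\mu^*$ so that $pK(2\rho)^{p-1}=\frac{1-\kappa}2$ and $\mu^*\|f\|=\frac{1-\kappa}{2}\rho$. For $\mu\le\mu^*$, $T$ is a contraction of $E$ into itself, so it has a fixed point $g$.

Let $u=G[g]$. Then $u>0$ in $\Omega$, because $g\ge\mu f$. Moreover $u\in W^{1,p}_0(\Omega)$ by Lemma \ref{kernel}, because $H[g]^p\le K\rho^ph\in L^1(\Omega)$. The identity $g=T(g)$ is \eqref{g}, so $u$ solves \eqref{P}.
\end{proof}

\subsection{Two complements}

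What follows is not needed for Theorem \ref{main}. It shows that the same contraction yields the remaining existence statements for \eqref{P} in \cite{APPS}, namely Corollary 4.6 and Theorem 4.9 there.

\begin{Corollary}
If $1<p<p_+(\lambda,s)$ and $0\le f\le C|x|^{-2s}$, $f\not\equiv0$, then for small $\mu$ problem \eqref{P} has a solution in $W^{1,2s}_0(\Omega)$.
\end{Corollary}

\begin{proof}
Take $\theta\le\frac{N-2s}2$ in Theorem \ref{ex}. Then $2s(\theta+1)\le N-(1-s)(N-2s)<N$ and $2s(1-s)<1$. Hence $H[h]\in L^{2s}(\Omega)$ by \eqref{Hh}, and Lemma \ref{kernel} applies.
\end{proof}

\begin{Theorem}
Let $1<p<p_*=\frac{N}{N-2s+1}$, and let $f\ge0$, $f\not\equiv0$, satisfy $\io f|x|^{-\theta}dx<\infty$ for some $\theta>\gamma$. Then for small $\mu$ problem \eqref{P} has a solution $u$ such that $\io|\nabla u|^p|x|^{-\gamma}dx<\infty$ and $u\in W^{1,q}_0(\Omega)$ for all $q<p_*$.
\end{Theorem}

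\begin{proof}
We may assume that $\theta<\bar\gamma$. This time let $\|g\|=\io|g|\,|x|^{-\theta}dx$. By Lemma \ref{power} and the symmetry of $G$, we have $\|\lambda|x|^{-2s}G[g]\|\le\kappa\|g\|$ with $\kappa=\lambda/\Lambda(\theta)<1$.

Let $1<q<p_*$ and $b=(1-s)q$. Note that $b<1$, since $p_*<2$. Both $v=|x|^{-\theta}$ and $v=\delta^{-b}$ satisfy
$$
\int_{\Omega\cap B_r(y)}v\,dx\le Cr^Nv(y),\qquad y\in\Omega,\ r>0 .
$$
Indeed, this is clear if $2r\le|y|$, respectively $2r\le\delta(y)$. Otherwise it holds because the integral is at most $Cr^{N-\theta}$, respectively $Cr^{N-b}$. As $a:=(N-2s+1)q<N$, a sum over dyadic values of $r$ gives $\io v(x)|x-y|^{-a}dx\le Cv(y)$. Using \eqref{H} with exponent $1-s$, and $\delta^{-b}|x|^{-\theta}\le C(\delta^{-b}+|x|^{-\theta})$, we deduce
$$
\io\frac{H(x,y)^q}{|x|^{\theta}}\,dx\le C\delta(y)^b\io\frac{\delta(x)^{-b}+|x|^{-\theta}}{|x-y|^{a}}\,dx\le\frac{C}{|y|^{\theta}}\le\frac{C}{|y|^{\theta q}} .
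$$
By Minkowski's integral inequality, $\big\|H[|g|]^q\big\|\le K_q\|g\|^q$. The case $q=p$, together with \eqref{grad} and H\"older's inequality, gives \eqref{T} in the new norm with $K=K_p$. The proof of Theorem \ref{ex} now produces a solution $u=G[g]$ with $\|g\|<\infty$. The remaining assertions follow from $|\nabla u|^p\le g$ and Lemma \ref{kernel}.
\end{proof}

\end{document}
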